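\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title{Generalized Nikulin surfaces for every dimension and every finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $K3$ surfaces which are components of the fixed locus of a symplectic automorphism of finite order $N$ on a manifold of $K3^{[n]}$-type, for all $n$ and $N$. They are characterized by the presence, in the N\'eron--Severi lattice, of a suitable hyperplane section of one of fourteen sublattices of the Leech lattice. For $n=N=2$ this is the $E_7(-2)$ criterion of Camere, Garbagnati, G.~Kapustka and M.~Kapustka. We also characterize the two-dimensional tori and the manifolds of $K3^{[m]}$-type which are fixed components, and we decide when the transcendental lattice of such a component is that of the quotient.
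\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a manifold of $K3^{[n]}$-type, $n\geq2$, and let $g$ be a symplectic automorphism of $X$ of finite order $N\geq 2$. The connected components of $\Fix(g)$ are again holomorphic symplectic. We say that a complex manifold is \emph{$(n,N)$-fixed} if it is isomorphic to such a component for some pair $(X,g)$, and we ask which manifolds have this property.

For $n=N=2$ there is exactly one fixed surface \cite{Mon1}. The surfaces arising in this way are the generalized Nikulin surfaces of Camere, Garbagnati, G.~Kapustka and M.~Kapustka. Their main theorem identifies them with the $K3$ surfaces having a primitive copy of $E_7(-2)$ in the N\'eron--Severi lattice \cite[Theorem 1.1]{CGKK}. For involutions with $3\leq n\leq 9$ they compute the lattices of some fixed surfaces of a very general $X$, without a converse \cite[\S8.2]{CGKK}. A criterion of the same kind for certain $K3$ surfaces in sixfolds of Kummer type is \cite[Theorem 5.1]{FF}. For deformations of natural actions on Hilbert schemes, the number and the deformation type of the components are found in \cite{BG,KMO1,KMO2}.

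We remove the restrictions on both $n$ and $N$. The possible orders are $2,\dots,12,14,15$. Table~\ref{tab} attaches to each of them a sublattice $K$ of the negative definite Leech lattice (two of them if $N=6$). For $N=2$ it is $E_8(-2)$, and for $N=3$ it is the Coxeter--Todd lattice.

\begin{thm}\label{intro1}
A $K3$ surface $F$ is $(n,N)$-fixed if and only if $\NS(F)$ contains a primitive copy of $e^\perp\cap K$, where $K$ is one of these lattices attached to $N$ and $e\in K^\vee$ is a vector of square $-2(n-1)/N$ whose class in $K^\vee/K$ has order $N$.
\end{thm}

There are similar criteria for two-dimensional tori, and for manifolds of $K3^{[m]}$-type up to isomorphism. The second theorem of \cite{CGKK} compares the transcendental lattice $\T_F$ with that of the quotient. For involutions with $n=3$ the existence of a Hodge isometry is left open there. Let $\pi\colon X\to X/g$ be the quotient map.

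\begin{thm}\label{intro2}
Let $F$ be a component of $\Fix(g)$. If $F$ is of $K3^{[m]}$-type with $m\geq2$, or if $F$ is a surface whose vector $e$ is primitive, then $\T_F$ is Hodge isometric to the transcendental lattice of $\pi_*H^2(X,\Z)$. This conclusion holds for all fixed surfaces of all symplectic involutions in dimension $2n$ if and only if $n-1$ is not divisible by the square of an odd prime.
\end{thm}

As in \cite{CGKK}, we compute at one point of each family and then deform. The pairs $(X,g)$ need not deform to natural ones, so our special point is a moduli space of stable objects on a $K3$ surface, with $g$ induced by an autoequivalence as in \cite{Huy}. Beckmann and Oberdieck \cite{BO} describe its fixed locus through the equivariant category. When a fixed surface is available, they identify this category with the derived category of a twisted surface. In the remaining cases we construct the surface from a cycle of spherical objects attached to an isolated fixed point. The lattice $K$ is the coinvariant lattice of the dual action on the equivariant category. The relation between the two actions (Proposition~\ref{dual}) is the Fricke duality which Persson and Volpato found in string theory \cite{PV}. We rely on the lattice tables of \cite{HM,PV} and on two recent theorems of Fu, Wang and Zheng \cite{FWZ1,FWZ2}.

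Section~\ref{sec:prel} collects known results, and Section~\ref{sec:main} gives the precise statements. The special point is constructed in Section~\ref{sec:model}, and its fixed locus is described in Section~\ref{sec:dual}. The theorems are proved in Section~\ref{sec:proofs} and made explicit for small orders in Section~\ref{sec:ex}. We do not treat fixed loci of non-cyclic groups. For the two classes of automorphisms whose fixed surfaces are tori, the components of higher dimension are described only up to deformation.

\section{Preliminaries}\label{sec:prel}
Here we fix the notation and state the results that we use.

\subsection{Lattices}
For a lattice $L$ we write $L^\vee$ for its dual, $A_L=L^\vee/L$, $\det L=|A_L|$, and $L(k)$ for $L$ with the form multiplied by $k$. The lattices $A_k,D_k,E_k$ are positive definite, $U$ is the hyperbolic plane, and a \emph{root} is a vector of square $-2$. Let $L_1,L_2$ be non-degenerate orthogonal complements of each other in an even unimodular lattice $L$. Then the projections $L\to L_i^\vee$ are surjective and identify $A_{L_1}$ with $A_{L_2}$, changing the sign of the form. We use the theory of such gluings \cite[\S1]{Nik} freely.

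\subsection{Isometries of the Mukai lattice}
Let $\gamma$ be an isometry of order $N\geq2$ of $\Lambda=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. Put
\[
I=\Lambda^\gamma,\qquad \Omega=I^\perp,\qquad r=\rk I,\qquad a_+=\frac1N\sum_{k=0}^{N-1}\gamma^ka\in I^\vee\quad(a\in\Lambda).
\]
In particular $N$ kills $A_I\simeq A_\Omega$. The \emph{Frame shape} $\prod k^{m_k}$ of $\gamma$ is defined by $\det(1-t\gamma)=\prod(1-t^k)^{m_k}$.

We say that $\gamma$ is \emph{of Conway type} if $\Omega$ is negative definite and has no roots. In this case $(\Omega,\gamma)$ is the coinvariant lattice of an isometry of the negative definite Leech lattice \cite{GHV,Huy}, whose conjugacy class is determined by the Frame shape $\varpi$. We write $\Omega=\Omega[\varpi]$. There are $41$ such shapes, and all their invariant lattices $I$ are listed in \cite[Appendix C]{PV}. Table~\ref{tab} contains sixteen of the shapes and defines a lattice $K$ for each. We call the first fourteen rows \emph{$K3$ rows} and the last two \emph{torus rows}.

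\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|}
\hline
N&\text{shape of }\gamma&r&\det I&K\\ \hline
2&1^82^8&16&2^8&\Omega=E_8(-2)\\
3&1^63^6&12&3^6&\Omega\\
4&1^42^24^4&10&2^{10}&\Omega\\
5&1^45^4&8&5^4&\Omega\\
6&1^22^23^26^2&8&6^4&\Omega\\
6&1^52^{-4}3^16^4&6&3^5&\Omega[1^42^13^{-4}6^5]\\
7&1^37^3&6&7^3&\Omega\\
8&1^22^14^18^2&6&2^9&\Omega\\
9&1^33^{-2}9^3&4&3^4&\Omega\\
10&1^32^{-2}5^110^2&4&5^3&\Omega[1^22^15^{-2}10^3]\\
11&1^211^2&4&11^2&\Omega\\
12&1^12^23^14^{-2}12^2&4&108&\Omega[1^23^{-2}4^16^212^1]\\
14&1^12^17^114^1&4&14^2&\Omega\\
15&1^13^15^115^1&4&15^2&\Omega\\ \hline
3&1^{-3}3^9&6&3^5&A_2(-1)\\
5&1^{-1}5^5&4&5^3&A_4(-1)\\ \hline
\end{array}
\]
\caption{The lattices $K$.}\label{tab}
\end{table}

Of the following facts, the first two are read off from \cite[Appendix C]{PV}. The third is the column $\overline i_G$ of \cite[Table 1]{HM}; it is clear in the torus rows, where $O(A_K)=\{\pm1\}$.
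\begin{enumerate}
\item[(L1)] An isometry of Conway type satisfies $(I,I)=\Z$ if and only if its shape is in the second column of Table~\ref{tab}. In that case there is $v_0\in I$ with $(v_0,I)=\Z$, such that $v_0^2=2$ if $r>4$ and $v_0^2\in\{2,4\}$ if $r=4$. For $1^{-1}5^5$ we have $I=A_4^\vee(5)$ and $v_0^2=4$.
\item[(L2)] Fix a $K3$ row. Let $h$ be of Conway type and of order $N$, with invariant lattice $I'$ of rank $r$. If $\det I'$ divides $N^r/\det I$, then these two numbers are equal and the coinvariant lattice of $h$ is $K$.
\item[(L3)] In every row the map $O(K)\to O(A_K)$ is surjective.
\end{enumerate}
For (L1), note that $I$ has $U$ or $A_2$ as an orthogonal summand when $r>4$. In (L2) the pair $(N,r)$ alone determines the shape, except for $(6,6)$, $(10,4)$ and $(12,4)$. There the possible determinants are $\{192,243,1728,15552\}$, $\{80,125,400,2000\}$ and $\{108,144,192,576,1728\}$, while $N^r/\det I$ is $192$, $80$ and $192$.

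\subsection{Symplectic automorphisms and their deformations}
If $X$ is of $K3^{[n]}$-type, $n\geq 2$, then $H^2(X,\Z)$ is the orthogonal complement of a primitive $(1,1)$-class $v$ of square $2n-2$ in Markman's Hodge structure $\Lambda_X\simeq\Lambda$. We use the Torelli theorem in the following form.
\begin{enumerate}
\item[(T1)] An isometry $H^2(X,\Z)\to H^2(X',\Z)$ is a parallel transport operator if and only if it preserves the orientation of the positive three-spaces and extends to $\Lambda_X\to\Lambda_{X'}$ \cite[Theorem 9.8]{Mar}.
\item[(T2)] If such an operator is a Hodge isometry, then $X$ and $X'$ are bimeromorphic. If it also takes a K\"ahler class to a K\"ahler class, it is induced by an isomorphism \cite[Theorem 1.3]{Mar}. The latter is unique, since automorphisms act faithfully on $H^2$.
\item[(T3)] On a connected component of the moduli space of marked manifolds the period map is surjective. The points of a fibre correspond, through their K\"ahler cones, to the chambers cut out in the positive cone by the hyperplanes $a^\perp$, where $a\neq0$ is an integral $(1,1)$-class of $\Lambda_X$ with $a^2\geq-2$ and $0\leq(a,v)\leq v^2/2$. See \cite[\S5]{Mar}, \cite[Theorem 12.1]{BM2} and \cite{AV,Mon3}.
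\end{enumerate}

\begin{defi}
A \emph{datum} is a pair $(\gamma,v)$, where $\gamma$ is of Conway type and belongs to a row of Table~\ref{tab}, and $v\in I$ is a primitive vector of square $2n-2>0$ such that
\begin{equation}\label{W}
\text{there is no $a\in\Lambda$ with $a^2\geq-2$ and $a_+=\lambda v$, $0<\lambda\leq\tfrac12$.}
\end{equation}
A \emph{marking} of $(X,g)$ by $(\gamma,v)$ is an isometry $\eta\colon H^2(X,\Z)\to v^\perp$ which extends to $\Lambda_X\to\Lambda$ and satisfies $\eta g_*=\gamma\eta$.
\end{defi}
If $(v,I)=\Z$, then $v$ is primitive in $I^\vee$, so \eqref{W} holds. The converse is Proposition~\ref{div}. The connectedness argument in the next proof is standard; compare \cite{Mon1,KMO1}.

\begin{prop}\label{deform}
Every pair $(X,g)$ has a marking by some datum. Fix a pair marked by $(\gamma,v)$, and put $J=I\cap v^\perp$.
\begin{enumerate}
\item Every pair marked by $(\gamma,v)$ is a deformation of the fixed one, up to the sign of its marking.
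\item Let $\omega\in J_\C$ satisfy $\omega^2=0$ and $(\omega,\bar\omega)>0$. Let $\kappa\in J_\R\cap\omega^\perp$ be very general with $\kappa^2>0$. Then some deformation of the fixed pair has period $\omega$ and has $\kappa$ or $-\kappa$ as a K\"ahler class.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Theorem 1.1]{FWZ1}, $g$ acts trivially on the discriminant group of $H^2(X,\Z)$. So $g_*$ extends to an isometry $\gamma$ of $\Lambda_X$ fixing $v$, and $\gamma$ is of Conway type \cite{Mon2}. The main theorem of \cite{FWZ2} says that $A_\Omega$ is generated by fewer than $r$ elements, which means that $(I,I)=\Z$. Thus (L1) applies. A vector $a$ violating \eqref{W} would be a $(1,1)$-class orthogonal to an invariant K\"ahler class, contrary to (T3).

By (T1), up to the sign of the markings, all pairs marked by $(\gamma,v)$ lie in the connected component of the fixed one. Let $\mathcal M$ be the locus that they form in it, and let $D$ be the period domain of $J$. It is connected, since $J$ has signature $(3,r-4)$.

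Let $\omega$ be as in (2), and let $a$ be a class as in (T3) for this period. Then $a_+\notin\Q v$, by \eqref{W} and because $\Omega$ has no roots. So the projection of $a$ to $J_\R\cap\omega^\perp$ is non-zero, and $(a,\kappa)\neq0$. Hence one of $\pm\kappa$ is a K\"ahler class on a marked manifold with period $\omega$, and there $\gamma$ is induced by an automorphism by (T2).

The invariant part of the Kuranishi family shows that $\mathcal M\to D$ is a local isomorphism. Let $D^\circ\subset D$ be the locus where $\NS=\Omega$. It is the complement of countably many proper analytic subsets, hence dense and connected. Over $D^\circ$ there is only one chamber, so the map is bijective there. Therefore $\mathcal M$ is connected, which proves (1) and (2).
\end{proof}

In a family of pairs the fixed loci form a smooth proper family. So a component of $\Fix(g)$ can be followed along a deformation, and parallel transport commutes with restriction to it.

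\begin{lem}\label{half}
$\Fix(g)$ is non-empty, and its components have dimension at most $n$.
\end{lem}
\begin{proof}
The holomorphic Lefschetz number of $g$ is $n+1\neq0$. Let $F$ be a component, and let $x\neq0$ be a coinvariant class in $H^2(X,\Q)$. Its restriction to $F$ vanishes, so $x\cup[F]=0$. Since $(x,x)\neq0$, the class $x$ has the hard Lefschetz property \cite[\S4]{LL}. Thus the non-zero class $[F]$ has degree at least $2n$.
\end{proof}

\subsection{Moduli spaces of stable objects}\label{moduli}
Let $(S,\alpha)$ be a twisted projective $K3$ or abelian surface, with even Mukai lattice $\widetilde H(S,\alpha)$. Let $\Stab^\dagger$ be the distinguished component of its space of stability conditions \cite{Br,HMS}. It contains every stability condition with the support property whose central charge spans a positive plane and for which all skyscraper sheaves are stable of the same phase. On a $K3$ surface its central charges are those which span a suitably oriented positive plane and vanish on no algebraic root.

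Let $\sigma\in\Stab^\dagger$, and let $w$ be a primitive algebraic class for which semistability and stability coincide. Put $H_w=w^\perp$ if $w^2>0$ and $H_w=w^\perp/\Z w$ if $w^2=0$. By \cite{Y,MYY,BM1}, the space $M_\sigma(w)$ is non-empty exactly when $w^2\geq-2$ in the $K3$ case and $w^2\geq0$ in the abelian case. It is then smooth, connected and projective of dimension $w^2+2$. Moreover:
\begin{itemize}
\item If $w^2=0$, it is a surface of the same kind as $S$. The Mukai map $\theta_w\colon H_w\to H^2(M_\sigma(w),\Z)$ is a Hodge isometry, induced up to sign by a twisted Fourier--Mukai equivalence.
\item If $w^2>0$ and $S$ is a $K3$ surface, it is of $K3^{[m]}$-type, and $\theta_w$ is a Hodge isometry which extends to $\widetilde H(S,\alpha)\simeq\Lambda_{M_\sigma(w)}$.
\item Its Euler number is positive in the $K3$ case and zero in the abelian case.
\end{itemize}

\section{The main results}\label{section:main}\label{sec:main}
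We now state the three theorems in full. In each of them the relevant row of Table~\ref{tab} is the one containing the shape of $g$, and no projectivity is assumed. For $e\in K^\vee$ we put $L_e=e^\perp\cap K$.

\begin{thm}\label{A}
A $K3$ surface (resp.\ a two-dimensional complex torus) $F$ is $(n,N)$-fixed if and only if there are a $K3$ row (resp.\ a torus row) of order $N$ and a vector $e\in K^\vee$, of order $N$ in $A_K$ and with $Ne^2=2-2n$, such that $L_e$ embeds primitively in $\NS(F)$.
\end{thm}

In higher dimension the criterion involves the whole Mukai lattice.

\begin{defi}
Fix a row. A \emph{configuration of level $n$} is a triple $(\Lambda',K,w)$ of the following kind. The lattice $\Lambda'$ is even and unimodular, of signature $(4,20)$ in a $K3$ row and $(4,4)$ in a torus row, and it contains a copy of $K$. The vector $w\in\Lambda'$ is non-zero, $w^2\geq0$, and $K+\Z w$ is primitive in $\Lambda'$. Finally, the projection $e\in K^\vee$ of $w$ has order $N$ in $A_K$, and $N(w^2-e^2)=2n-2$.
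\end{defi}

\begin{thm}\label{B}
Let $F$ be of $K3^{[m]}$-type, $m\geq2$, and let $w$ generate the orthogonal complement of $H^2(F,\Z)$ in $\Lambda_F$. Then $F$ is $(n,N)$-fixed if and only if, for some $K3$ row of order $N$, there is a configuration $(\Lambda_F,K,w)$ of level $n$ such that $K$ consists of $(1,1)$-classes and is orthogonal to a K\"ahler class. If the condition on the K\"ahler class is dropped, $F$ is still bimeromorphic to an $(n,N)$-fixed manifold.
\end{thm}

Let $\pi_*H^2(X,\Z)$ denote the Hodge structure $H^2(X,\Z)/\Omega$, with the form $\sum_{k=0}^{N-1}(x,g_*^ky)$. For an involution this is the lattice $U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle4-4n\rangle$ of \cite[\S8.2]{CGKK}.

\begin{thm}\label{C}
Let $\nu\colon F\hookrightarrow X$ be a component of $\Fix(g)$ which is a surface or is of $K3^{[m]}$-type. Then $\nu^*$ induces an isometric embedding of Hodge structures $\pi_*H^2(X,\Z)\hookrightarrow H^2(F,\Z)$.
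\begin{enumerate}
\item If $\dim F\geq4$, its cokernel is $K^\vee$.
\item If $\dim F=2$, its cokernel is $K^\vee/\Z e$ and the orthogonal complement of its image is $L_e$, for a vector $e$ as in Theorem~\ref{A}. Every such $e$ occurs, provided that $L_e$ embeds primitively in the lattice $H^2(F,\Z)$.
\end{enumerate}
Hence $\nu^*$ identifies the transcendental lattices in case (1), and in case (2) if $e$ is primitive. If $e$ is $d$ times a primitive vector of $K^\vee$ and $\NS(X)=\Omega$, then $\T_F$ contains $\pi_*H^2(X,\Z)$ with index $d$.
\end{thm}

\section{A categorical model}\label{sec:model}
In this section and the next one we fix a datum $(\gamma,v)$. We construct a pair marked by it, which we call its \emph{model}, and we identify the associated equivariant category.

\subsection{The construction}
Let $v_0$ be as in (L1), so that $(\gamma,v_0)$ is a datum as well. Inside a positive four-space of $I_\Q$ choose a plane $\Pi$ orthogonal to $v$ and $v_0$. The lattice $\Pi\cap\Lambda$ is the transcendental lattice of a projective $K3$ surface $S$. Its primitive embedding in $\Lambda$ is unique \cite[Theorem 1.14.4]{Nik}, so we may identify $\Lambda$ with $\widetilde H(S,\Z)$. Then $v$, $v_0$ and $\Omega$ are algebraic.

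Choose a very general $\zeta\in(I\cap\Pi^\perp)_\C$ spanning a suitably oriented positive plane, and put $Z=(\zeta,\cdot)$. For algebraic $a$ we have
\begin{equation}\label{gen}
Z(a)\in\R Z(v)\ \Longrightarrow\ a_+\in\Q v,
\end{equation}
and the same holds for $v_0$. In particular $Z$ vanishes only on $\Omega$, so it is the central charge of some $\sigma\in\Stab^\dagger(S)$. By \cite[Proposition 1.4]{Huy}, $\gamma$ lifts to a symplectic autoequivalence $\Phi$ of $D^b(S)$ of order $N$ which fixes $\sigma$.

A strictly semistable object of class $v$ would have a stable factor of at most half its mass. By \eqref{gen}, the class of this factor would violate \eqref{W}. Hence $X=M_\sigma(v)$ is of $K3^{[n]}$-type, $\Phi$ induces an automorphism $g$ of $X$, and $\theta_v^{-1}$ is a marking of $(X,g)$. This is the model. In the same way $v_0$ gives a pair $(X_0,g_0)$ of dimension $2n_0$, where $n_0\in\{2,3\}$.

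The group $G=\Z/N\Z$ acts on $D^b(S)$ through $\Phi$. Indeed, by Lemma~\ref{half} there is a simple object $E$ with isomorphisms $E\simeq\Phi^kE$, $k\in G$. The isomorphisms $\Phi^j\Phi^k\simeq\Phi^{j+k}$ are unique up to scalars, and we normalize them to be compatible with the chosen ones on $E$. Associativity can be tested on $E$, where it holds.

Let $\cC$ be the category of $G$-equivariant objects. Let $P\colon\cC\to D^b(S)$ be the forgetful functor, $Q$ its two-sided adjoint, and $\Psi$ the twist by a generator of the character group $G^\vee$. Then
\begin{equation}\label{functors}
PQ\simeq\bigoplus_{k\in G}\Phi^k,\qquad QP\simeq\bigoplus_{k\in G}\Psi^k,\qquad \Phi P\simeq P\simeq P\Psi.
\end{equation}
We need the following results of \cite{BO}.
\begin{enumerate}
\item[(E1)] The category $\cC$ is triangulated and indecomposable, with Serre functor $[2]$. It has a stability condition $\tau$, fixed by $\Psi$ and with central charge $Z\circ P$, for which $E$ is semistable if and only if $PE$ is. The stack of semistable $E$ with a given Mukai vector of $PE$ is of finite type and has a proper good moduli space \cite[\S\S2--5]{BO}.
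\item[(E2)] The moduli space of semistable $E\in\cC$ such that $PE$ has class $v$ is a $G^\vee$-torsor over $\Fix(g)$, and similarly for $v_0$ \cite[Theorem 1.2]{BO}.
\item[(E3)] The Euler number of $\Fix(g_0)$ is the coefficient of $t^{n_0}$ in $\prod_{j\geq1}\det(1-t^j\gamma)^{-1}$ \cite[Appendix B]{BO}.
\end{enumerate}
For $n_0=2$ and $n_0=3$ this coefficient is, respectively,
\[
\tfrac12m_1(m_1+3)+m_2\qquad\text{and}\qquad\tfrac16m_1(m_1+1)(m_1+8)+m_1m_2+m_3.
\]
By Table~\ref{tab} and (L1), it is positive in the $K3$ rows and zero in the torus rows.

\subsection{The equivariant category}
\begin{prop}\label{equiv}
There are a twisted $K3$ or abelian surface $(S',\alpha)$ and a Fourier--Mukai equivalence $D^b(S',\alpha)\simeq\cC$.
\end{prop}
\begin{proof}
By Lemma~\ref{half}, $\Fix(g_0)$ consists of points and surfaces. If it contains a surface, the statement is \cite[Theorem 1.1]{BO}, in the version given there for coarse moduli spaces. This happens for $N=2$ by \cite{Mon1}. It also happens in the torus rows, where $\Fix(g_0)$ is non-empty and has Euler number zero. So we may assume that $\Fix(g_0)$ is finite, that $N>2$, and that we are in a $K3$ row.

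\smallskip
{\bf Step 1: at some fixed point all eigenvalues of $g_0$ have multiplicity at most $2$.}
The eigenvalue $1$ does not occur. The multiplicity of $-1$ is even, and it is at most $3$ by Lemma~\ref{half} applied to $g_0^2$. The other eigenvalues come in pairs $\xi^{\pm1}$ of equal multiplicity. Suppose that the claim fails. Then $n_0=3$, so $r=4$ and $N\geq9$. At each fixed point $x$ the eigenvalues are $\xi_x^{\pm1}$, each three times, where $\xi_x$ is a primitive $N$-th root of unity. The holomorphic Lefschetz formula reads
\[
4=\sum_x|1-\xi_x|^{-6}.
\]
The mean of the Galois conjugates of each summand is at least $\frac2{N-1}\left(\frac N{2\pi}\right)^6>2$. So there is only one fixed point, and $|1-\xi_x|^6=1/4$. This is impossible for an algebraic integer.

\smallskip
{\bf Step 2: an isotropic class.}
Let $\cP\subset\cC$ be the abelian category of semistable objects with the phase of $v_0$. Let $E\in\cP$ lie over the point of Step 1. The objects $\Psi^kE$, $k\in G$, are stable, spherical and pairwise non-isomorphic. The spaces $\Ext^1(E,\Psi^kE)$ are the eigenspaces of $g_0$ in the tangent space. Consider the graph on these objects with $\dim\Ext^1$ edges between any two. It has no loops, its edges have multiplicity at most $2$, and every vertex has valence $2n_0\geq4$. Take a shortest cycle $E_1,\dots,E_s$, where a double edge counts as a cycle of length $2$.

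This cycle is a full subgraph, so the Euler form $\chi$ on the $E_i$ is the Cartan matrix of type $\widetilde A_{s-1}$. Its kernel is spanned by $(1,\dots,1)$. The numerical class $\delta=\sum[E_i]$ is non-zero, because $P$ takes it to $sv_0$. Therefore the $[E_i]$ are linearly independent and $\chi(\delta,\delta)=0$.

Put $B_0=0$ and $B_1=E_1$. For $2\leq i\leq s$, let $B_i$ be an extension of $E_i$ by $B_{i-1}$ whose class has non-zero image in $\Ext^1(E_i,E_{i-1})$. It exists because $\Ext^2(E_i,B_{i-2})=\Hom(B_{i-2},E_i)^\vee=0$. By induction, $E_i$ is the only simple quotient of $B_i$. Hence every proper subobject of $B_s$ lies in $B_{s-1}$.

\smallskip
{\bf Step 3: the surface.}
By \eqref{gen} and (E1), the classes of the objects of $\cP$ whose mass is at most that of $\delta$ form a finite set $\Sigma$. Choose a rational linear form $\rho$ on the span of $\Sigma$ with $\rho(\delta)=0$, with $\rho(E_i)<0$ for $i<s$, and with no zero on $\Sigma\setminus\Q\delta$. Up to a positive factor, $\rho=\chi(B,\cdot)$ for some $B\in\cC$. As in King's stability for quivers, call an object of $\cP$ \emph{$\rho$-semistable} if $\rho$ vanishes on it and is non-positive on its subobjects. Then $B_s$ is $\rho$-semistable.

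Let $\delta_0$ be the smallest positive rational multiple of $\delta$ which is the class of a $\rho$-semistable object. By minimality and the choice of $\rho$, all $\rho$-semistable objects of class $\delta_0$ are $\rho$-stable. So their endomorphisms are scalars. Two non-isomorphic ones have no morphisms between them, hence no $\Ext^2$ by duality, and no $\Ext^1$ because $\chi(\delta_0,\delta_0)=0$.

In the stack of $\tau$-semistable objects of class $\delta_0$, these objects form the semistable locus of the line bundle $\det R\Hom(B,\cdot)$, up to the sign convention. By \cite[Theorem 5.6.1]{HL}, such a locus has a good moduli space which is projective over that of the ambient stack. This space is proper by (E1); let $S'$ be one of its connected components. The obstruction to deforming one of our objects $A$ lies in the line $\Ext^2(PA,PA)^G$. It has trace zero, by the argument of Mukai and Artamkin, and the trace is injective on this line by Serre duality. So $S'$ is smooth of dimension $\dim\Ext^1(A,A)=2$, and hence projective.

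The twisted universal family defines a functor $D^b(S',\alpha)\to\cC$, which has both adjoints \cite[\S4]{BO}. We conclude as in the proof of \cite[Theorem 1.1]{BO}. The functor is fully faithful by the Bondal--Orlov criterion and the orthogonality above. It is an equivalence because $\cC$ is indecomposable with Serre functor $[2]$. In particular the canonical bundle of $S'$ is trivial.
\end{proof}

We identify $\cC$ with $D^b(S',\alpha)$ and put $\Lambda'=\widetilde H(S',\alpha)$. The functors $P$ and $Q$ are of Fourier--Mukai type by construction, and so is $\Psi$ \cite{CS1}. They induce adjoint morphisms of integral Hodge structures $p\colon\Lambda'\to\Lambda$ and $q\colon\Lambda\to\Lambda'$, and an isometry $h$ of $\Lambda'$. A Fourier--Mukai functor determines the cohomology sheaves of its kernel \cite{CS2}, and hence its action on cohomology. The twisted case of this fact follows by pulling back to a Severi--Brauer variety. Thus $h^N=1$, and \eqref{functors} gives
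\begin{equation}\label{pq}
pq=\sum_k\gamma^k,\qquad qp=\sum_kh^k,\qquad\gamma p=p=ph,\qquad q\gamma=q=hq.
\end{equation}
Put $I'=(\Lambda')^h$ and $K'=(I')^\perp$, and write $b_+=qp(b)/N$ for the projection of $b\in\Lambda'$ to $I'_\Q$.

\begin{lem}\label{dist}
The map $q$ induces an isometric embedding $I^\vee(N)\hookrightarrow I'$ of finite index. The lattice $K'=\ker p$ is negative definite and algebraic, and $\tau\in\Stab^\dagger(S',\alpha)$. If $S'$ is a $K3$ surface, then $K'$ has no roots.
\end{lem}
\begin{proof}
By \eqref{pq} we have $qx=qx_+$ and $(qx,qy)=N(x_+,y_+)$, and $qp=N$ on $I'$. This proves the first claim. By adjunction $K'=(q\Lambda)^\perp=\ker p$. Since $I'_\R$ contains a positive four-space and the period plane, $K'$ is negative definite and algebraic.

If $S'$ comes from a fixed surface, then $\tau\in\Stab^\dagger$ by \cite[\S6]{BO}. Suppose that it comes from Step 3. Let $b=b_++y$ be the class of a $\tau$-stable object. The support property of $\sigma$ bounds $\|b_+\|$ by a constant times $|Z(pb)|$, and it bounds $|Z(pb)|$ away from zero. Since $b^2\geq-2$, we have $-y^2\leq b_+^2+2$. As $K'$ is negative definite, $\tau$ has the support property. A small deformation of its central charge in the direction of $\rho$ makes the $\rho$-stable objects of class $\delta_0$ stable. These include the skyscraper sheaves of $S'$. The central charge $(q\zeta,\cdot)$ spans a positive plane, and so does its deformation. Hence $\tau\in\Stab^\dagger$.

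The last claim follows, because the central charge of $\tau$ vanishes on $K'$.
\end{proof}

Every $w\in\Lambda'$ with $pw=v$ is primitive, and it is algebraic by adjunction. All semistable objects of class $w$ are stable. So \S\ref{moduli} applies, and (E2) says that
\begin{equation}\label{torsor}
\bigsqcup_{pw=v}M_\tau(w)\longrightarrow\Fix(g)
\end{equation}
is the quotient by a free action of $G^\vee$. The same holds for $v_0$.

\section{The lattice $K$ and the fixed components of the model}\label{sec:dual}
We identify $K'$, and then we show that the components of $\Fix(g)$ give configurations.

\begin{prop}\label{dual}
The surface $S'$ is a $K3$ surface in the $K3$ rows and an abelian surface in the torus rows. In both cases $K'\simeq K$, and the maps $q\colon I^\vee(N)\to I'$ and $p\colon (I')^\vee(N)\to I$ are isometries. In the $K3$ rows, the classes $w$ with $pw=v$ and $w^2\geq-2$ have $h$-orbits of length $N$.
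\end{prop}
\begin{proof}
By \eqref{torsor} for $v_0$, the Euler number of $\Fix(g_0)$ is positive if $S'$ is a $K3$ surface and zero otherwise. Now (E3) gives the first claim. By Lemma~\ref{dist},
\[
[I':q\Lambda]^2\det I'=N^r/\det I.
\]
In the torus rows the right-hand side is $3$ or $5$, so the index is $1$. Then $K'$ is even and negative definite, of rank $2$ and determinant $3$ or of rank $4$ and determinant $5$. It is therefore $A_2(-1)$ or $A_4(-1)$.

In a $K3$ row, let $pw=v$ and $w^2\geq-2$, and suppose that $h^kw=w$. Then $\Psi^k$ acts symplectically on $M_\tau(w)$, so it has a fixed point by the holomorphic Lefschetz formula. The action in \eqref{torsor} is free, so $N$ divides $k$. Such a $w$ exists by Lemma~\ref{half}. Thus $h$ has order $N$, and it is of Conway type by Lemma~\ref{dist}. By (L2) the index is $1$ and $K'\simeq K$.

In both cases the claim on $p$ follows by transposing the claim on $q$.
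\end{proof}

\begin{prop}\label{div}
Every datum satisfies $(v,I)=\Z$.
\end{prop}
\begin{proof}
Both \eqref{W} and the conclusion depend only on $v$ and $I\subset\Lambda$. In the Conway group, the elements of shapes $1^{-3}3^9$ and $1^{-1}5^5$ are squares of elements of shapes $1^52^{-4}3^16^4$ and $1^32^{-2}5^110^2$. These square roots have the same $r$, hence the same coinvariant lattice, and they extend to $\Lambda$ by the identity on $I$. So we may assume that we are in a $K3$ row.

Suppose that $(v,I)=c\Z$ with $c\geq2$. Then $v/c$ is primitive in $I^\vee$, so $u=q(v/c)$ is a primitive algebraic vector of $I'$. We have $u^2>0$ and $pu=Nv/c$.

\smallskip
{\bf Step 1: there is a $\tau$-stable object of class $u$.}
Consider a wall for $u$ through $\tau$, with its rank two lattice $\mathcal H$. By \eqref{gen}, every $b\in\mathcal H$ satisfies $b_+\in\Q u$. By \cite[Theorem 5.7]{BM2}, the wall can be totally semistable only if $\mathcal H$ contains an effective root $b$ with $(b,u)<0$, or an isotropic $b$ with $(b,u)=1$. The first case is impossible, because $(b,u)/u^2=Z(pb)/Z(pu)\geq0$ for effective $b$. In the second case $b=u/u^2+y$, where $y\in K'_\Q$ and $-\frac12\leq y^2<0$. Then $b-hb=y-hy$ is a non-zero vector of $K'$ of square at least $4y^2\geq-2$, contrary to Lemma~\ref{dist}.

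So no wall through $\tau$ is totally semistable. The moduli spaces in the finitely many chambers adjacent to $\tau$ are irreducible, and neighbouring ones share a non-empty open subset. Hence some object is stable in all these chambers. It is $\tau$-stable: the class of a proper stable subobject of the same phase would not be proportional to $u$, and that subobject would destabilize it in one of the chambers.

\smallskip
{\bf Step 2: there is a $\Psi$-invariant polystable object $E$ of class $u$.}
Let $Y$ be the closure of the stable locus in the proper good moduli space $M_\tau(u)$. By Step 1, it is bimeromorphic to a manifold of $K3^{[k]}$-type. The functor $\Psi$ acts on $Y$ with finite order. It preserves the symplectic form of the stable locus, which at an object $A$ is the trace pairing on $\Ext^1(PA,PA)^G$. On an equivariant resolution of $Y$ the holomorphic Lefschetz number is therefore $k+1$. So $\Psi$ has a fixed point there, and hence on $Y$.

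\smallskip
{\bf Step 3: a contradiction.}
Let $A\subset PE$ be a $\sigma$-stable subobject of the same phase, with Mukai vector $a$. Then $a^2\geq-2$, and $a_+=\lambda v$ with $\lambda>0$ by \eqref{gen}. The stabilizer $H\subset G$ of $A$ is cyclic, so $A$ has exactly $|H|$ linearizations. Inducing them to $G$ gives pairwise non-isomorphic stable objects of $\cC$. They are permuted transitively by $\Psi$, and their sum is $QA$. Since $\Hom(QA,E)\neq0$, one of them is a summand of $E$. By invariance all of them are, so $QA$ is a summand of $E$. Comparing masses gives $N\lambda\leq N/c$. Thus $\lambda\leq\frac12$, contrary to \eqref{W}.
\end{proof}

The next lemma translates conditions on $v$ into conditions on $w$.

\begin{lem}\label{dict}
Let $K$ be primitive in an even unimodular lattice, with orthogonal complement $I_1$. Let $w=t+e$ be a vector of this lattice, with $0\neq t\in I_1^\vee$ and $e\in K^\vee$. Denote by $v$ the vector $t$ regarded in $I_1^\vee(N)$. Then $v^2=N(w^2-e^2)$, and $v$ is primitive if and only if $K+\Z w$ is primitive. In that case $(v,I_1^\vee(N))=\Z$ if and only if $e$ has order $N$ in $A_K$.
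\end{lem}
\begin{proof}
The first claim is clear. The second holds because the quotient of the lattice by $K$ is $I_1^\vee$. Let $o$ be the order of $e$ in $A_K$, which is also the order of $t$ in $A_{I_1}$. If $t$ is primitive in $I_1^\vee$, then $ot$ is primitive in $I_1$. Hence $N(t,I_1^\vee)=(N/o)\Z$.
\end{proof}

\begin{prop}\label{comp}
The components of $\Fix(g)$ of positive dimension are the images of closed embeddings $\nu_w\colon M_\tau(w)\to X$, where $w$ runs over the vectors of $\Lambda'$ with $pw=v$ and $w^2\geq0$. For each of these, $(\Lambda',K',w)$ is a configuration of level $n$, and
\begin{equation}\label{restr}
\nu_w^*\,\theta_v(x)=\theta_w(qx)\qquad\text{for }x\in v^\perp.
\end{equation}
Conversely, every configuration of level $n$ is isomorphic to one obtained in this way from a datum in the same row.
\end{prop}
\begin{proof}
The triples are configurations by Propositions~\ref{dual} and \ref{div} and Lemma~\ref{dict}. The $h$-orbit of $w$ has length $N$. In the $K3$ rows this was shown above, and in the torus rows it holds because $e\neq0$ and $N$ is prime. So \eqref{torsor} maps each $M_\tau(w)$ isomorphically onto a component.

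Up to the usual sign, the Mukai map is the transpose of the normalized K\"unneth component $\lambda_w\colon H_2(M_\tau(w),\Q)\to\Lambda'_\Q/\Q w$ of the Mukai vector of a quasi-universal family. Applying $P$ to this family gives a family which defines $\nu_w$. By Grothendieck--Riemann--Roch, $\lambda_v\circ\nu_{w*}=p\circ\lambda_w$. Transposing gives \eqref{restr}.

Conversely, let $(\Lambda_1,K,w)$ be a configuration, and put $I_1=K^\perp$. The genus of $I_1$ is determined by $K$. Applying Proposition~\ref{dual} to any datum of the row, for instance one with $v=v_0$, we see that $I_1^\vee(N)$ lies in the genus of the invariant lattices of the row. So it can be glued to $\Omega$ to form a copy of $\Lambda$. The isometry of $\Omega$ acts trivially on $A_\Omega$, and thus extends to an isometry $\gamma$ with $I=I_1^\vee(N)$. Let $v\in I$ be the projection of $w$. By Lemma~\ref{dict} we have $v^2=2n-2$ and $(v,I)=\Z$, so $(\gamma,v)$ is a datum.

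In its model, the isometry $p\colon(I')^\vee(N)\to I_1^\vee(N)$ identifies $I'$ with $I_1$. Since $K'\simeq K$, this identification extends to an isometry $\Lambda'\simeq\Lambda_1$ by (L3). Under it $pw=v$, as required.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{sec:proofs}
We first show that, for surfaces, the lattice $L_e$ is enough to produce a configuration. Then we move from the model to the rest of its family.

\subsection{Extending an embedding of $L_e$}
Let $\Gamma$ be the $K3$ lattice in a $K3$ row, and $U^{\oplus3}$ in a torus row. Let $w,f$ be a basis of $U$ with $w^2=f^2=0$ and $(w,f)=1$.

\begin{lem}\label{ext}
Let $e\in K^\vee$ have order $N$ in $A_K$, with $Ne^2=2-2n$. Let $j\colon L_e\to\Gamma$ be a primitive embedding. Then there is a configuration $(\Gamma\oplus U,K,w)$ of level $n$ in which $w$ projects to $e$ and the map $L_e\to H_w=\Gamma$ is $j$.
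\end{lem}
\begin{proof}
Write $e=de_0$ with $e_0$ primitive and $d>0$. Since $N$ kills $A_K$ and $e$ has order $N$, the integers $d$ and $N$ are coprime. Choose $y\in K$ with $(e_0,y)=1$, so that $K=L_e\oplus\Z y$ as groups.

Let $\ell$ be a prime dividing $d$. Then $K\otimes\Z_\ell$ is even and unimodular, hence a sum of hyperbolic planes and a lattice $K_0$ of rank at most $2$. Both $K_0\oplus K_0(-1)$ and $\Gamma\otimes\Z_\ell$ are sums of hyperbolic planes, and $\rk K\leq\rk\Gamma-2$. So $K\otimes\Z_\ell$ embeds primitively in $\Gamma\otimes\Z_\ell$. By Witt's theorem over local rings \cite[\S4]{Kn}, two primitive embeddings of $L_e\otimes\Z_\ell$ in $\Gamma\otimes\Z_\ell$ differ by an isometry. We may therefore assume that our embedding extends $j$. Let $z_\ell$ be the image of $y$.

Choose $z\in\Gamma$ congruent to $z_\ell$ modulo $d(\Gamma\otimes\Z_\ell)$ for all $\ell\mid d$. Then $(z,jx)\equiv(y,x)\pmod d$ for $x\in L_e$, and $z^2\equiv y^2\pmod{2d}$. The formulas
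\[
x\longmapsto jx+\frac{(y,x)-(z,jx)}d\,w\quad(x\in L_e),\qquad
y\longmapsto z+df+\frac{y^2-z^2}{2d}\,w
\]
define an isometric embedding $K\to\Gamma\oplus U$, on whose image $(w,\cdot)=(e,\cdot)$. No prime divisor of $d$ divides $z$ in the free group $\Gamma/jL_e$. So $z+df$ is primitive in $\Gamma/jL_e\oplus\Z f$, and $K+\Z w$ is primitive.
\end{proof}

\subsection{The necessary conditions and the restriction map}
Let $F$ be a component of $\Fix(g)$ as in Theorem~\ref{C}. By Proposition~\ref{deform}, the triple $(X,g,F)$ deforms to a model together with a component $M_\tau(w)$. By \S\ref{moduli} and Proposition~\ref{dual}, we are in a torus row if $F$ is a torus, and in a $K3$ row otherwise. Parallel transport identifies $H^2(X,\Z)$ with $v^\perp$ and $H^2(F,\Z)$ with $H_w$. If $\dim F\geq4$, it also identifies $\Lambda_F$ with $\Lambda'$. By \eqref{restr}, the map $\nu^*$ becomes $q$. We write $K$ for $K'$.

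We have $(qx,w)=(x,v)$ and $q\Lambda=I'$. Hence $q$ maps $\pi_*H^2(X,\Z)=v^\perp/\Omega$ isometrically onto $I'\cap w^\perp$, and $(I',w)=\Z$. By the latter equality, $w^\perp\to\Lambda'/I'=K^\vee$ is surjective. We obtain an exact sequence
\begin{equation}\label{seq}
0\longrightarrow v^\perp/\Omega\overset{q}{\longrightarrow}w^\perp\longrightarrow K^\vee\longrightarrow0.
\end{equation}

Suppose that $\dim F\geq4$. Then \eqref{seq} is Theorem~\ref{C}(1). The symplectic form and a K\"ahler class of $X$ restrict to a symplectic form and a K\"ahler class of $F$. Both lie in the image of $q$, so they are orthogonal to $K$. Thus the conditions of Theorem~\ref{B} are necessary.

Suppose that $\dim F=2$. Then $w\in w^\perp$ maps to $e\neq0$ in \eqref{seq}. So $v^\perp/\Omega$ embeds in $H_w$ with cokernel $K^\vee/\Z e$. The lattice $(K+\Z w)\cap w^\perp=L_e\oplus\Z w$ is primitive, so $L_e$ embeds primitively in $H_w$. It is orthogonal to the image of $q$ and has complementary rank, so it is the orthogonal complement of that image. The complex span of the image contains the symplectic form of $F$, so $L_e\subset\NS(F)$. Thus the condition of Theorem~\ref{A} is necessary, and the first assertion of Theorem~\ref{C}(2) holds.

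The torsion of $K^\vee/\Z e$ has order $d$. If $\NS(X)=\Omega$, then $\pi_*H^2(X,\Z)$ is its own transcendental lattice, and $\T_F$ is the saturation of its image. This gives the last two assertions of Theorem~\ref{C}.

\subsection{The sufficient conditions}
Let $F$ satisfy the condition of Theorem~\ref{A}, or that of Theorem~\ref{B} except possibly for the K\"ahler class. Using Lemma~\ref{ext} if $F$ is a surface, we have a configuration $(\Lambda',K,w)$ with $H_w=H^2(F,\Z)$. By Proposition~\ref{comp}, it comes from a component $M_\tau(w)$ of the model of a datum $(\gamma,v)$. In particular the given vector $e$ occurs. So far we have used only the primitive embedding of $L_e$ in $H^2(F,\Z)$, so the proof of Theorem~\ref{C} is complete.

Put $J=I\cap v^\perp$. The image of $J_\C$ in $H_w\otimes\C$ is the orthogonal complement of $L_e$ if $F$ is a surface, and of $K$ otherwise. So the period of $F$ is $q\omega$ for some $\omega\in J_\C$, with $\omega^2=0$ and $(\omega,\bar\omega)>0$. By Proposition~\ref{deform}(2), the model deforms to a pair with period $\omega$ and with a K\"ahler class $\pm\kappa$. The component $M_\tau(w)$ deforms to an $(n,N)$-fixed manifold $F_1$. By \eqref{restr}, $F_1$ has period $q\omega$ and K\"ahler class $\pm q\kappa$. So we have a Hodge isometry
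\[
\phi\colon H^2(F_1,\Z)\longrightarrow H_w=H^2(F,\Z).
\]

If $F$ is a $K3$ surface, then $F\simeq F_1$ by the Torelli theorem.

If $F$ is of $K3^{[m]}$-type, then $\phi$ extends to the Mukai lattices. So one of $\pm\phi$ is a parallel transport operator, and $F$ is bimeromorphic to $F_1$. Suppose that some K\"ahler class of $F$ is orthogonal to $K$. Such classes form an open subset of $q(J_\R\cap\omega^\perp)$, so we may choose $\kappa$ with $q\kappa$ K\"ahler on $F$. Then one of $\pm\phi$ takes a K\"ahler class to a K\"ahler class, and $F\simeq F_1$ by (T1) and (T2).

Finally, let $F$ be a torus. The lattice $H^2=\bigwedge^2H^1$ has a canonical volume form, and $F\simeq F_1$ if $\det\phi=1$ \cite{Sh}. Suppose that $\det\phi=-1$. Let $s$ be the reflection in a root of $K$. It fixes $I'$ pointwise, so we can repeat the argument with the component $M_\tau(sw)$ and the identification $s\colon H_{sw}\to H_w$. Equivalences of twisted abelian surfaces have determinant $1$ on even cohomology \cite[Theorem 3.13]{CLZ}. The maps $\theta_w$ and $\theta_{sw}$ are induced, up to sign, by such equivalences, taking $w$ and $sw$ to the class of a point. Since $\det s=-1$, the isometry $\theta_w\circ s\circ\theta_{sw}^{-1}$ has determinant $-1$. Parallel transport has determinant $1$, so the new $\phi$ has determinant $1$. This proves Theorems~\ref{A} and \ref{B}.\qed

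\section{Automorphisms of small order}\label{sec:ex}
Theorem~\ref{intro1} is the $K3$ case of Theorem~\ref{A}. We now spell out some cases and finish the proof of Theorem~\ref{intro2}, whose first half is contained in Theorem~\ref{C}.

\subsection{Involutions}
The $(n,2)$-fixed surfaces are the $n$-generalized Nikulin surfaces of \cite{CGKK}.

\begin{cor}
Let $n\geq2$.
\begin{enumerate}
\item A $K3$ surface $F$ is $(n,2)$-fixed if and only if $\NS(F)$ contains a primitive copy of $\epsilon^\perp(-2)$, for some $\epsilon\in E_8\setminus2E_8$ with $\epsilon^2=2n-2$. For $n=2,3,4,5$ this lattice is $E_7(-2)$, $D_7(-2)$, $(E_6\oplus A_1)(-2)$ and $A_7(-2)$ respectively.
\item It is $(n,2)$-fixed for some $n$ if and only if $\NS(F)$ and $E_8(-2)$ have isometric primitive sublattices of rank $7$.
\item The lattice $\T_F$ is Hodge isometric to the transcendental lattice of $\pi_*H^2(X,\Z)$, for every fixed surface $F$ of every symplectic involution of every $X$ of $K3^{[n]}$-type, if and only if $n-1$ is not divisible by the square of an odd prime.
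\end{enumerate}
\end{cor}
\begin{proof}
Here $K=E_8(-2)$ and $K^\vee=\frac12K$. Putting $e=\epsilon/2$ in Theorem~\ref{A} gives the criterion in (1). For $2\leq n\leq5$ the vectors $\epsilon$ form the Weyl orbit of a single fundamental weight, whose orthogonal complement is the stated root lattice. Every primitive sublattice of rank $7$ of $E_8$ is $\epsilon^\perp$ for a primitive $\epsilon$, which gives (2).

If $\epsilon$ is $d$ times a primitive vector, then $d$ is odd and $d^2$ divides $n-1$. Every such $d$ arises, because $E_8$ has primitive vectors of every positive even square. Moreover $E_8(-2)$, and hence $L_e$, embeds primitively in the $K3$ lattice. So (3) follows from Theorem~\ref{C}: for $d>1$ and $X$ very general, the two determinants differ by the factor $d^2$.
\end{proof}

In particular the Hodge isometry asked for in \cite[\S8.2]{CGKK} exists for all $n\leq9$, and it first fails for $n=10$.

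\subsection{Orders three and five}
For $n=N=3$, the vector $e$ is a minimal vector of the dual of the Coxeter--Todd lattice. So the $(3,3)$-fixed $K3$ surfaces are characterized by one lattice $L_e$, of rank $11$ and determinant $972$.

For tori and $N=3$ the lattice $L_e$ has rank one. A torus is $(n,3)$-fixed exactly when its N\'eron--Severi lattice has a primitive class of square $-2k$, where $k=a^2+ab+b^2$ with $a,b$ coprime, and $n-1=d^2k$ is prime to $3$ for some integer $d$. For $N=5$ tori first appear when $n=3$, and they are those whose N\'eron--Severi lattice contains $A_3(-1)$ primitively.

\end{document}
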